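# A short proof of the Bartoli–Montanucci–Zini theorem on the Suzuki curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bartoli, Montanucci and Zini determined the minimal generators of the Weierstrass semigroup at every non-rational point of the Suzuki curve. We give a short proof that works directly at any such point. Products of seven functions produce all the gaps, an average counts them, and addition with carries identifies the minimal generators.

## 1. Introduction

Let $r=2^s$ (usually written $q_0$) and $q=2r^2$. The Suzuki curve $\mathcal S_q$ is the smooth projective model over $\overline{\mathbb F}_q$ of
$$y^q+y=x^r(x^q+x).$$
The Weierstrass semigroup $H(P)$ consists of the pole orders at $P$ of the functions that are regular outside $P$. The positive integers not in $H(P)$ are the *gaps* at $P$.

**Theorem 1** (Bartoli–Montanucci–Zini [BMZ, Theorem 1.1]). *Let $P$ be any point of $\mathcal S_q$ that is not $\mathbb F_q$-rational. The minimal generating set of $H(P)$ is the set $\mathcal G$ of the numbers*
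$$\nu_{h,k}=hq-kr-\Big\lfloor \frac{2h-k-2}{2}\Big\rfloor\qquad(1\le h\le r,\ \ 0\le k\le 2h-2),$$
$$\mu_h=hq-\big(2(h-r)-1\big)r-(r-1)\qquad(r+1\le h\le 2r).$$

For $r=1$ the curve is elliptic and $\mathcal G=\{2,3\}$, so the theorem is clear. We assume $r\ge2$ from now on.

### Previous work

The only earlier proof I know is that of [BMZ], which is also the source given in the 2026 survey [B+]. In its arXiv version, it has four parts.

1. It reduces to $\mathbb F_{q^4}$-rational points, citing [FT] for the fact that every Weierstrass point is $\mathbb F_q$-rational.
2. It constructs a four-parameter and a one-parameter family of non-gaps by solving two systems of inequalities.
3. It counts these families using case distinctions and multiple sums.
4. It proves generation and minimality in five further propositions.

Earlier, Torres [To, §3, Remarks (4) and (5)] had found some of the gaps by multiplying functions that vanish at $P$ to orders $0,1,r,2r,q$. He credits similar computations to Garcia and Stichtenoth [GS, §4]. His list misses $r^2-r$ gaps.

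### What is new

The contribution of this note is a simpler proof of Theorem 1. It rests on two observations.

* Two further functions, of orders $rq+1$ and $rq+r$, supply all the gaps missing from Torres's list. They have a short construction at an arbitrary non-rational point. This removes part 1 and replaces part 2.
* A single digit statistic, the *level*, describes the semigroup. The gaps are the integers of level at most $1$ outside $\mathcal G$, and the level is superadditive. Part 3 becomes one average, and part 4 becomes two paragraphs.

The functions themselves have precedents. The first five are those of Hansen and Stichtenoth [HS], recentred at $P$ as in Beelen, Landi and Montanucci [BLM, §2]. Formula (5) below is the well-known fundamental equivalence [To, FT], which we reprove directly. Functions of orders $rq+1$ and $rq+r$, built from the same quotient as ours, are used at $\mathbb F_{q^4}$-points in [BLM, §4] to study Skabelund's cover of $\mathcal S_q$. These orders also enter the description of the generic gaps of that cover in [BLM].

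### Facts used

We use only the following standard results.

* The curve has genus $g=r(q-1)$. The functions $x$ and $y$ have a single pole, at an $\mathbb F_q$-rational point $P_\infty$, of orders $q$ and $q+r$ respectively [HS, Propositions 1.1 and 1.3].
* By Riemann–Roch, there are exactly $g$ gaps at $P$, and $v_P(\omega)+1$ is a gap for every nonzero regular differential $\omega$ (see [SV, §1]).

Put $D=(q+2r+1)P_\infty$. The curve equation has $y$-derivative $1$, so $x-x(Q)$ is a local parameter at every point $Q\ne P_\infty$. Hence $\operatorname{div}(dx)=(2g-2)P_\infty=(2r-2)D$. Taking $\omega=f\,dx$ shows that
$$v_P(f)+1\ \text{ is a gap for every nonzero } f\in L\big((2r-2)D\big).\tag{1}$$

## 2. Seven functions

**Lemma 2.** *The space $L(D)$ contains functions of orders $0,1,r,2r,q$ at $P$. The space $L(rD)$ contains functions of orders $rq+1$ and $rq+r$ at $P$.*

*Proof.* Write $P=(\xi,\eta)$. For $i\ge0$ let $P_i=(\xi_i,\eta_i)=(\xi^{q^i},\eta^{q^i})$, and define
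$$X_i=x+\xi_i,\quad Y_i=y+\eta_i+\xi_i^rX_i,\quad Z_i=Y_i^{2r}+X_i^{2r}X_{i+1},\quad W_i=Y_i^2+X_{i+1}Z_i .$$
Put $\alpha=\xi_0+\xi_1$. The curve equation gives $\eta_0+\eta_1=\xi_0^r\alpha$. Since $P$ is not rational, it follows that $\alpha\neq0$. No $P_i$ is rational, so whatever we prove for index $0$ remains true when all indices are shifted by $i$ and $\alpha$ is replaced by $\alpha^{q^i}$.

**Step 1: five functions in $L(D)$.** Since $x^q+x=X_0^q+X_1$, the curve equation gives
$$Y_0^q+Y_0=x^r(X_0^q+X_1)+\xi_1^rX_0^q+\xi_0^r(X_0+\alpha)=X_0^qX_1^r+X_0^rX_1.\tag{2}$$
Consequently
$$Z_0^r=Y_0+X_0^rX_1,\qquad W_0=Z_0^{2r}+X_1Y_0^{2r},\qquad (W_0+\alpha Z_0)^r=Z_0+X_0^rY_0.\tag{3}$$
The first identity restates (2), and the second follows by squaring the first. For the third, raise $W_0+\alpha Z_0=Y_0^2+X_0Z_0$ to the $r$-th power and use the first.

At $P_\infty$, the functions $X_0$ and $Y_0$ have poles of orders $q$ and $q+r$. By the first and third identities in (3), $Z_0$ and $W_0$ have poles of orders $q+2r$ and $q+2r+1$. Thus $1,X_0,Y_0,Z_0,W_0\in L(D)$.

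At $P$, the function $X_0$ has order $1$, $X_1$ is a unit, and $Y_0$ vanishes. So $Y_0$ has order $r$ by (2), $Z_0$ has order $2r$ by its definition, and $W_0$ has order $q$ by the second identity in (3).

**Step 2: orders at the conjugate points.** The definitions and $X_2=X_1+\alpha^q$ give, in turn,
$$\begin{aligned}
X_0+X_1&=\alpha,\\
Y_0+Y_1&=\xi_0^r(\alpha+X_0)+\xi_1^rX_1=\alpha^rX_1,\\
Z_0+Z_1&=\alpha^qX_1^{2r}+X_0^{2r}X_1+X_1^{2r}X_2=\alpha^{2r}X_1,\\
W_0+W_1&=\alpha^{2r}X_1^2+X_1Z_0+X_2Z_1=\alpha^qZ_1.
\end{aligned}\tag{4}$$
In particular, the span of $1,X_i,Y_i,Z_i,W_i$ does not depend on $i$. We also obtain the following orders of vanishing (the blank entries are not needed):
$$\begin{array}{c|cccc}
 &P_i&P_{i+1}&P_{i+2}&P_{i+3}\\\hline
X_i&1&0&&\\
Y_i&r&1&&\\
Z_i&2r&1&0&\\
W_i&q&2r&1&0
\end{array}$$
The first column is Step 1. For each later entry, (4) writes the function as a sum of two terms whose orders are read from the preceding column, a nonzero constant having order $0$. The two orders differ in every case, so the entry is their minimum.

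The last row shows that $P_i,\dots,P_{i+3}$ are distinct. It also accounts for all $q+2r+1$ zeros of $W_i$, so
$$\operatorname{div}(W_i)=qP_i+2rP_{i+1}+P_{i+2}-D.\tag{5}$$
Therefore
$$\operatorname{div}(W_0^r/W_1)=rq\,P-rP_2-P_3-(r-1)D.\tag{6}$$

**Step 3: two functions in $L(rD)$.** Let $u$ be $X_0$ or $Y_0$. Since $Z_0$ and $W_0$ have orders $0$ and $1$ at $P_2$, we can choose constants $\beta,\gamma$ such that
$$u'=u+\beta Z_0+\gamma W_0$$
has order at least $2$ at $P_2$. At $P$, the function $u'$ has the same order as $u$, namely $1$ or $r$.

Write $u'$ as a linear combination of $1,X_2,Y_2,Z_2,W_2$. Its order at $P_2$ forces the coefficients of $1$ and $X_2$ to be zero. By the table, $u'$ therefore vanishes to order at least $r$ at $P_2$, and it vanishes at $P_3$. By (6), the function $u'W_0^r/W_1$ lies in $L(rD)$, and its order at $P$ is $rq+1$ or $rq+r$ respectively. ∎

## 3. The gaps

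Every positive integer $n$ can be written uniquely as
$$n=hq-(a+br+2cr),\qquad h\ge1,\quad 0\le a,c\le r-1,\quad b\in\{0,1\},\tag{7}$$
because the bracket takes each of the values $0,\dots,q-1$ exactly once. Call $a,b,c$ the *digits* of $n$, and define its *level* by
$$\lambda(n)=h-(a+b+c).$$
In this notation,
$$n\in\mathcal G\iff \lambda(n)=1\ \text{ and }\ \big[\,h\le r\ \text{ or }\ (a,b)=(r-1,1)\,\big].\tag{8}$$
To see this, write $k=b+2c$ with $b\in\{0,1\}$. The floor in $\nu_{h,k}$ is then $a=h-1-b-c$, and the condition $k\le 2h-2$ says that $a\ge0$. So the $\nu_{h,k}$ are the integers of level $1$ with $h\le r$, each listed once. The number $\mu_h$ has digits $(r-1,1,h-r-1)$, so the $\mu_h$ are the integers of level $1$ with $(a,b)=(r-1,1)$.

**Proposition 3.** *A positive integer $n$ lies in $H(P)$ if and only if $\lambda(n)\ge2$ or $n\in\mathcal G$.*

*Proof.* Let $N$ be the set of positive integers of level at most $1$ that are not in $\mathcal G$. We show that $N$ consists of gaps and has $g$ elements.

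Let $n\in N$. By (7),
$$n-1=(h-1)\cdot q+(r-1-a)\cdot1+(1-b)\cdot r+(r-1-c)\cdot2r.$$
This writes $n-1$ as a sum of $2r-2+\lambda(n)$ terms from $\{1,r,2r,q\}$. By Lemma 2, each term is the order at $P$ of a function in $L(D)$.

* If $\lambda(n)\le0$, the product of these functions lies in $L((2r-2)D)$.
* If $\lambda(n)=1$, then $h-1\ge r$ and $(a,b)\ne(r-1,1)$ by (8). So the sum contains $r$ terms equal to $q$ and a term equal to $1$ or $r$. For these $r+1$ terms, use a single function in $L(rD)$ of order $rq+1$ or $rq+r$. There remain $r-2$ terms, so the product again lies in $L((2r-2)D)$.

In both cases the product has order $n-1$ at $P$, so $n$ is a gap by (1).

Each of the $q$ digit triples belongs to exactly $a+b+c+1$ positive integers of level at most $1$. The average of $a+b+c+1$ over all triples is $r+\frac12$. Also $|\mathcal G|=\sum_{h=1}^r(2h-1)+r=r^2+r$. Hence
$$|N|=q\big(r+\tfrac12\big)-(r^2+r)=r(q-1)=g.\qquad∎$$

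For example, when $q=8$ the positive integers of level at most $1$ are $1,\dots,15,17,18,19,21,25$. Removing $\mathcal G=\{8,12,14,15,21,25\}$ leaves the $14$ gaps.

## 4. Proof of Theorem 1

The minimal generators of $H(P)$ are its positive elements that are not sums of two positive elements. By Proposition 3, $\mathcal G\subseteq H(P)$.

**No element of $\mathcal G$ is such a sum.** We claim that
$$\lambda(n+n')\ge\lambda(n)+\lambda(n').$$
Add the expressions (7) for $n$ and $n'$ coefficient by coefficient, and then carry, in this order:
$$\begin{aligned}
(a,b)&\mapsto(a-r,\,b+1)&&\text{if }a\ge r,\\
(b,c)&\mapsto(b-2,\,c+1)&&\text{if }b\ge 2,\\
(c,h)&\mapsto(c-r,\,h-1)&&\text{if }c\ge r.
\end{aligned}$$
The result is the expression (7) for $n+n'$. Each carry increases $h-a-b-c$, which proves the claim. Positive elements of $H(P)$ have level at least $1$, so a sum of two of them has level at least $2$. The elements of $\mathcal G$ have level $1$.

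**Every other positive $n\in H(P)$ is such a sum.** Here $\lambda(n)\ge2$, so $n-q$ is positive, has the same digits as $n$, and has level $\lambda(n)-1$. If $n-q\in H(P)$ we are done, since $q=\nu_{1,0}\in H(P)$. Otherwise Proposition 3 and (8) give $\lambda(n)=2$ and $(a,b)\neq(r-1,1)$, so $a+b+c\le2r-2$. We can therefore split
$$(a,b,c)=(a_1,b_1,c_1)+(a_2,b_2,c_2)$$
into two triples of non-negative integers, each with sum at most $r-1$. Put
$$h_j=a_j+b_j+c_j+1\le r,\qquad n_j=h_jq-(a_j+b_jr+2c_jr)\qquad(j=1,2).$$
Both $n_1$ and $n_2$ lie in $\mathcal G$ by (8). Since $h_1+h_2=a+b+c+2=h$, we have $n=n_1+n_2$. ∎

**Remark.** The proof shows directly that all non-rational points have the same semigroup. Thus every Weierstrass point of $\mathcal S_q$ is $\mathbb F_q$-rational. This fact is an input to the proof in [BMZ] and a consequence of ours.

## References

[B+] A. Barraud, Y. Çakıroğlu, B. Gouthier, G. L. Matthews and L. Vicino, *Weierstrass semigroups and the order bound*, arXiv:2605.01348 (2026).

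[BMZ] D. Bartoli, M. Montanucci and G. Zini, *Weierstrass semigroups at every point of the Suzuki curve*, Acta Arith. 197 (2021), 1–20; arXiv:1811.07890.

[BLM] P. Beelen, L. Landi and M. Montanucci, *Weierstrass semigroups on the Skabelund maximal curve*, Finite Fields Appl. 72 (2021), 101811; arXiv:2004.14726.

[FT] R. Fuhrmann and F. Torres, *On Weierstrass points and optimal curves*, Rend. Circ. Mat. Palermo (2) Suppl. 51 (1998), 25–46.

[GS] A. Garcia and H. Stichtenoth, *Elementary abelian $p$-extensions of algebraic function fields*, Manuscripta Math. 72 (1991), 67–79.

[HS] J. P. Hansen and H. Stichtenoth, *Group codes on certain algebraic curves with many rational points*, Appl. Algebra Engrg. Comm. Comput. 1 (1990), 67–77.

[SV] K.-O. Stöhr and J. F. Voloch, *Weierstrass points and curves over finite fields*, Proc. London Math. Soc. (3) 52 (1986), 1–19.

[To] F. Torres, *The Deligne–Lusztig curve associated to the Suzuki group*, arXiv:alg-geom/9706012 (1997).
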